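\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bh}{\mathcal B(H)}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Erg}{\mathrm{Erg}}
\newcommand{\Shift}{\mathrm{Shift}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\UHF}{\mathrm{UHF}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\begin{document}

\title{The conjugacy problem for endomorphisms of $\mathcal B(H)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Endomorphisms, shifts, Cuntz algebras, pure states, Borel reducibility}
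\subjclass[2020]{46L40, 46L30, 03E15}

\begin{abstract}
We decide, for every Powers index $n$, whether conjugacy is a Borel relation on the unital endomorphisms, the ergodic endomorphisms and the shifts of $\bh$. On all endomorphisms of index $n$ it is complete analytic, even for $n=1$. On ergodic endomorphisms and on shifts it is Borel, even for $n=\infty$, and its exact potential class is $F_\sigma$. Conjugacy of shifts is strictly more complicated than the spectrum of every separable nuclear $C^*$-algebra. It admits no Borel classification by countable structures, and none by unitary equivalence classes of representations of a separable $C^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

The conjugacy problem for endomorphisms of the type I$_\infty$ factor goes back to Powers \cite{Pow2}. Laca \cite{Lac} and Bratteli, Jorgensen and Price \cite{BJP} treated it through representation theory. An endomorphism of index $n$ is a representation of the Cuntz algebra $\mathcal O_n$ taken modulo the canonical action of $U(n)$, and the main theorem of \cite{BJP} says that the resulting space of conjugacy classes is not countably separated when $n\geq2$. Invariants for special families were found later; see for instance \cite{FL,Kaw}.

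Much is now known about unitary equivalence of representations, that is, about the problem before one divides by $U(n)$. Our purpose is to find out what this division does. Although $U(n)$ is compact for finite $n$, it changes the problem substantially: for reducible representations it turns a Borel relation into a non-Borel one, and for irreducible representations it produces a relation which is not reducible to unitary equivalence for any separable $C^*$-algebra.

\section{Main Results}

Let $H$ be a separable infinite-dimensional Hilbert space. The \emph{index} of a unital endomorphism $\alpha$ of $\bh$ is the $n\in\{1,2,\dots,\infty\}$ for which $\alpha(\bh)'$ is a factor of type I$_n$. We call $\alpha$ \emph{ergodic} if it fixes only the scalars, and a \emph{shift} if $\bigcap_m\alpha^m(\bh)=\C1$. The corresponding sets of index $n$ are
\[
\Shift_n\subseteq\Erg_n\subseteq\End_n .
\]
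Their standard Borel structure is described in Section 2. Each symbol also denotes the relation $\cong$ of conjugacy on that set. Likewise $\Rep(A)$ and $\Irr(A)$ denote unitary equivalence of all, respectively the irreducible, representations of a separable $C^*$-algebra $A$ on separable Hilbert spaces.

For equivalence relations $E,F$ on standard Borel spaces, $E\leq_BF$ means that there is a Borel map $f$ with $x\,E\,y\iff f(x)\,F\,f(y)$. A relation on $X$ is \emph{potentially $F_\sigma$} (or $G_\delta$) if it is $F_\sigma$ (or $G_\delta$) in $X\times X$ for some Polish topology generating the Borel structure of $X$. An analytic set is \emph{complete analytic} if every analytic set is a Borel preimage of it. Such a set is not Borel.

\begin{theorem}\label{main1}
\begin{enumerate}
\item[(a)] For $1\leq n\leq\infty$, conjugacy on $\End_n$ is complete analytic.
\item[(b)] For $2\leq n\leq\infty$, conjugacy on $\Erg_n$ and on $\Shift_n$ is Borel. It is potentially $F_\sigma$ and not potentially $G_\delta$.
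\end{enumerate}
\end{theorem}

Part (a) is proved in Section 6. It should be compared with the theorem of Hjorth and T\"ornquist \cite{HT} that unitary equivalence of representations is Borel. The case $n=1$ says that conjugacy of \emph{automorphisms} of $\bh$, or equivalently conjugacy in the projective unitary group, is not Borel, although conjugacy in the unitary group is. In particular, the remark in \cite[Section 1]{BJP} that $\End_1$ is countably separated is incorrect. That these automorphisms are not classifiable by countable structures is contained in \cite{KLPh}, and non-Borelness was known for automorphisms of $\mathcal O_2$ \cite{GL}.

The upper bound in (b) is proved in Section 3. For finite $n$ it is a short compactness argument. The difficult case is $n=\infty$, where $U(n)$ is not locally compact.

\begin{theorem}\label{main2}
\begin{enumerate}
\item[(a)] For every separable nuclear $C^*$-algebra $D$,
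\[
\Irr(D)\leq_B\Shift_2\leq_B\Erg_2\leq_B\Shift_3\leq_B\Erg_3\leq_B\cdots\leq_B\Shift_\infty ,
\]
and $\Shift_\infty$ and $\Erg_\infty$ are Borel bireducible.
\item[(b)] For $2\leq n\leq\infty$ there is a Borel family $(\alpha_x)_{x\in\T^\N}$ in $\Shift_n$ with the following properties. Each conjugacy class meets the family in a Haar null set. If $A$ is a separable $C^*$-algebra and $x\mapsto\pi_x\in\Rep(A)$ is a Borel map which sends conjugate shifts to unitarily equivalent representations, then almost all the $\pi_x$ are unitarily equivalent to one another. In particular $\Shift_n\not\leq_B\Rep(A)$.
\end{enumerate}
\end{theorem}

This is proved in Sections 4 and 5. It contains the non-smoothness assertion of \cite[Theorem 1.1]{BJP}. The strongest earlier results that we know of in this direction concern $\Irr(A)$. If $A$ is not of type I, then $\Irr(A)$ is not classifiable by countable structures \cite{Far}, \cite[Theorem 2.8]{KLP}; this extends a theorem of Hjorth for groups. Lupini \cite{Lup} recently proved that $\Irr(D)\leq_B\Irr(M_{2^\infty})$ for every separable nuclear $D$, and that the converse holds if $D$ is not of type I. Thus the spectra of all the $\mathcal O_n$ have the same complexity. We use Lupini's theorem only to pass from $M_{2^\infty}$ to general $D$ in part (a). Part (b) shows that shifts lie strictly above this level.

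The closest predecessor of (b) is Wang's theorem \cite{Wan} that the coset relations of $c_0$ and of $\ell_p$, $p>2$, do not reduce to equivalence of measures. Wang uses averaging over a compact group and square roots of densities, and in other comparisons spectral gaps. Ingredients of the same kind occur in Section 5, where $A$ is allowed to be noncommutative. An obstruction of the form ``every invariant is almost everywhere constant'' is also central in \cite{Lup}; there it comes from property (T) and applies to nuclear targets.

\begin{corollary}\label{cor}
Let $2\leq n\leq\infty$. Then $\Shift_n$ is strictly above every separable nuclear spectrum and strictly below $\End_n$. It is incomparable, under $\leq_B$, with isomorphism of countable graphs and with unitary equivalence of unitary operators. The same holds for $\Erg_n$.
\end{corollary}

\begin{proof}
The first assertion is immediate from the two theorems. There is no reduction to graph isomorphism by Theorem \ref{main2}(a) and \cite{Far,KLP}, and none to unitary operators by Theorem \ref{main2}(b) with $A=C(\T)$. Conversely, equality of countable sets of reals reduces to both of these relations, and it is not potentially $F_\sigma$ \cite{HjKL}. Now apply Theorem \ref{main1}(b).
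\end{proof}

Two questions about reducibility which we do not settle are stated in Remark \ref{open}.

\section{Cuntz Unitaries and Links}

Let $K$ be a Hilbert space of dimension $n$. A \emph{Cuntz unitary} is a unitary $W:K\otimes H\to H$. It determines operators $S_k=W(k\otimes\cdot)$, $k\in K$, and an endomorphism
\[
\alpha_W(X)=W(1\otimes X)W^* .
\]
Put $W_1=W$ and $W_{m+1}=W(1\otimes W_m)$, so that $\alpha_W^m(X)=W_m(1\otimes X)W_m^*$. We use the following facts from \cite[Theorems 3.1 and 3.3, and (3.5)--(3.7)]{BJP}; see also \cite{Lac}.
\begin{itemize}
\item Every element of $\End_n$ is of the form $\alpha_W$, and $W$ is unique up to the action of the unitary group of $K$.
\item The fixed algebra of $\alpha_W$ is the commutant of the $S_k$ and $S_k^*$.
\item $\bigcap_m\alpha_W^m(\bh)$ is the commutant of the \emph{local algebras} $W_m(\mathcal B(K^{\otimes m})\otimes1)W_m^*$, $m\geq1$.
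\item $\alpha_W\cong\alpha_{W'}$ if and only if there are unitaries $g,u$ with
\begin{equation}\label{link}
u=W'(g\otimes u)W^* .
\end{equation}
\end{itemize}

The Cuntz unitaries form a Polish space in the strong topology. The ergodic ones and the shifts form Borel subsets, since both are defined by irreducibility conditions. We identify $\alpha_W$ with its code $W$. It would make no difference to use the Borel structure generated by the functions $\alpha\mapsto\langle\alpha(X)\xi,\eta\rangle$, because $W\mapsto\alpha_W$ is Borel and has a Borel right inverse. Indeed, fix a unit vector $\xi_0$ and an orthonormal basis $(e_i)$ of $K$, obtain an orthonormal basis $(\eta_i)$ of the range of $\alpha(|\xi_0\rangle\langle\xi_0|)$ by the Gram--Schmidt process, and put $S_{e_i}\xi=\alpha(|\xi\rangle\langle\xi_0|)\eta_i$.

\begin{definition}
Let $W$ and $W'$ be Cuntz unitaries over $(K,H)$ and $(K',H')$. A \emph{link} from $W$ to $W'$ is a pair of contractions $g:K\to K'$, $u:H\to H'$ satisfying \eqref{link}. It is \emph{nonzero} if $u\neq0$.
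\end{definition}

Products and adjoints of links, taken componentwise, are links. For a positive contraction $a$ on $K$, the operators
\[
\Gamma_m(a)=W_m(a^{\otimes m}\otimes1)W_m^*
\]
decrease to a limit $\Gamma(a)$. The map $\Gamma$ is order preserving, and $(a,\Gamma(a))$ is a link from $W$ to itself. Iterating \eqref{link} gives $u^*u=W_m((g^*g)^{\otimes m}\otimes u^*u)W_m^*$, so every link satisfies
\begin{equation}\label{dom}
u^*u\leq\Gamma(g^*g).
\end{equation}

\begin{lemma}\label{links}
For ergodic Cuntz unitaries the following hold.
\begin{enumerate}
\item A product of nonzero links is nonzero.
\item If there is a nonzero link $(g,u)$ from $W$ to $W'$ with $\dim\ker g=\dim\ker g^*$, then $W\cong W'$.
\end{enumerate}
In particular, two elements of $\Erg_n$, $n<\infty$, are conjugate if and only if there is a nonzero link between them.
\end{lemma}

\begin{proof}
If $(g,u)$ is a nonzero link from $W$, then $u^*u=W(g^*g\otimes u^*u)W^*\leq\alpha_W(u^*u)$. Hence $\alpha_W^m(u^*u)$ increases to a nonzero fixed point, which is a positive scalar.

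(1) Let $(g,u)$ end and $(g',u')$ begin at $W'$. By the preceding observation, $\alpha_{W'}^m(u'^*u'uu^*)$ converges strongly to a positive scalar. So $u'u\neq0$.

(2) Write $g=v|g|$ and $u=w|u|$. By uniqueness of the polar decomposition, $(v,w)$ is a link. Extend $v$ to a unitary $\tilde v:K\to K'$, and define partial isometries by $w_0=w$ and $w_{m+1}=W'(\tilde v\otimes w_m)W^*$. As $\tilde v\otimes w$ extends $v\otimes w$, the operator $w_1$ extends $w_0$, and inductively $w_{m+1}$ extends $w_m$. The initial and final projections of $w_m$ are $\alpha_W^m(w^*w)$ and $\alpha_{W'}^m(ww^*)$, and both increase to $1$. Thus $w_m$ converges strongly to a unitary $\tilde u$ with $\tilde u=W'(\tilde v\otimes\tilde u)W^*$.
\end{proof}

We next enlarge the index, by a special case of the isometric dilation of a row contraction \cite{Pop}. Let $\widetilde K=K\oplus Q$ with $Q\neq0$, and put
\[
\widetilde H=H\oplus\bigoplus_{m\geq0}\widetilde K^{\otimes m}\otimes Q\otimes H .
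\]
Then $\widetilde K\otimes\widetilde H=(K\otimes H)\oplus(\widetilde H\ominus H)$, and $\widetilde W=W\oplus1$ is a Cuntz unitary over $(\widetilde K,\widetilde H)$. It depends continuously on $W$.

\begin{lemma}\label{enlarge}
Let $n<n'\leq\infty$. The map $W\mapsto\widetilde W$ reduces $\Erg_n$ to $\Erg_{n'}$ and $\Shift_n$ to $\Shift_{n'}$ when $n\geq2$, and it reduces $\End_1$ to $\End_{n'}$.
\end{lemma}

\begin{proof}
The projection onto $H$ is $\Gamma(p)$, computed for $\widetilde W$, where $p$ projects onto $K$. It therefore lies in the weak closure of the local algebras of $\widetilde W$. Moreover $H$ is cyclic for these algebras. So an operator $X$ in their commutant is reduced by $H$ and determined by $X|_H$. This restriction commutes with the local algebras of $W$, and it is fixed by $\alpha_W$ if $X$ is fixed by $\alpha_{\widetilde W}$. Hence $\widetilde W$ is a shift, or ergodic, whenever $W$ is.

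Clearly $W\cong W'$ implies $\widetilde W\cong\widetilde W'$. The inclusions form a nonzero link from $W$ to $\widetilde W$. If $W,W'$ are ergodic and $\widetilde W\cong\widetilde W'$, a product of three nonzero links therefore joins $W$ to $W'$, and Lemma \ref{links} gives $W\cong W'$.

Finally let $K=\C e$ with $\|e\|=1$, so that $W$ is a unitary $U$ on $H$. For a unit vector $k\in\widetilde K$, some power of $\widetilde S_k^*$ carries any given summand of $\widetilde H$ into $H$, and on $H$ the operator $\widetilde S_k^*$ has norm $|\langle k,e\rangle|$. Thus the unitary part of the isometry $\widetilde S_k$ is zero unless $k\in\T e$. The unitary part of $\widetilde S_e$ is $U$. If $(g,u)$ implements $\widetilde W\cong\widetilde W'$, then $u\widetilde S_eu^*=\widetilde S'_{ge}$. So $ge=\lambda e$ with $\lambda\in\T$, and $U$ is unitarily equivalent to $\lambda U'$.
\end{proof}

\section{Conjugacy of Ergodic Endomorphisms}

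Give the unit balls of $\mathcal B(K)$ and $\bh$ their compact weak operator topologies. Equation \eqref{link} says that
\[
\langle uW(k\otimes\xi),W'(k'\otimes\xi')\rangle=\langle gk,k'\rangle\langle u\xi,\xi'\rangle
\]
for all $k,k',\xi,\xi'$, and this is a closed condition on $(W,W',g,u)$. Open subsets of a compact metrizable space are $\sigma$-compact, and projection along a compact space is a closed map. Consequently:
\begin{equation}\label{fsigma}
\begin{gathered}
\text{for each open set $O$ of pairs $(g,u)$, the set of $(W,W')$}\\
\text{which admit a link in $O$ is $F_\sigma$.}
\end{gathered}
\end{equation}
In particular, the relation $R$ of admitting a nonzero link is $F_\sigma$. By Lemma \ref{links}, $R$ coincides with conjugacy on $\Erg_n$ for finite $n$.

For the rest of this section $n=\infty$. The kernel and cokernel of $g$ may now have different dimensions. We divide $\Erg_\infty$ into two Borel parts. On the first, both dimensions can be made infinite. On the second, an open condition forces both to vanish.

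Fix an orthonormal basis $(e_i)$ of $K$ and a faithful normal state $\varphi$ on $\bh$, and write $\theta_\zeta=|\zeta\rangle\langle\zeta|$.

\begin{definition}
$W$ is \emph{loose} if there is a weakly null sequence $(\zeta_k)$ in $K$ with $\frac12<\|\zeta_k\|\leq1$ and $\Gamma(1-\theta_{\zeta_k})\to1$ strongly. For $N\geq1$, let $T_N$ be the set of $W$ for which no vector $\zeta$ satisfies
\begin{equation}\label{TN}
\tfrac12<\|\zeta\|\leq1,\qquad
\max_{i\leq N}|\langle\zeta,e_i\rangle|\leq\tfrac1N,\qquad
\varphi(\Gamma(1-\theta_\zeta))\geq1-\tfrac1N .
\end{equation}
\end{definition}

Looseness is invariant under conjugacy. The sets $T_N$ increase, and $W$ is loose exactly when it belongs to none of them. The function
\[
(W,\zeta)\mapsto\varphi(\Gamma(1-\theta_\zeta))=\inf_m\varphi(\Gamma_m(1-\theta_\zeta))
\]
is upper semicontinuous when the unit ball of $K$ carries the weak topology, and $\|\zeta\|>\frac12$ is a weakly open condition. As in \eqref{fsigma}, the complement of $T_N$ is therefore $F_\sigma$.

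\begin{lemma}\label{loose}
If $W$ is loose, there is a projection $p$ on $K$ with infinite-dimensional kernel and $\Gamma(p)\neq0$.
\end{lemma}

\begin{proof}
For positive contractions $a,b$ we have $\Gamma(a^{1/2}ba^{1/2})=\Gamma(a)^{1/2}\Gamma(b)\Gamma(a)^{1/2}$, since this holds for each $\Gamma_m$. Starting from $a_0=1$, we construct positive contractions $a_r$ with $1-a_r$ of finite rank and $\varphi(\Gamma(a_r))>\frac12$. Given $a_r$, put
\[
\eta_r=a_r^{1/2}\zeta_k,\qquad
a_{r+1}=a_r^{1/2}(1-\theta_{\zeta_k})a_r^{1/2}=a_r-\theta_{\eta_r}.
\]
As $k\to\infty$, we have $\Gamma(a_{r+1})\to\Gamma(a_r)$ strongly and $\|\eta_r-\zeta_k\|\to0$. Choose $k\geq r$ so large that $\varphi(\Gamma(a_{r+1}))>\frac12$ and $\|\eta_r-\zeta_k\|<2^{-r-2}$.

Let $a$ be the decreasing limit of the $a_r$. Then $\varphi(\Gamma_m(a))=\lim_r\varphi(\Gamma_m(a_r))\geq\frac12$ for each $m$, so $\Gamma(a)\neq0$. Also $1-a\geq\theta_{\eta_r}$ for all $r$, where $(\eta_r)$ is weakly null and $\|\eta_r\|\geq\frac14$. Thus $1-a$ is not compact, and for some $\varepsilon\in(0,1)$ the spectral projection $p=1_{[1-\varepsilon,1]}(a)$ has infinite-dimensional kernel.

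The operators $a^{(j)}=\alpha_W^{j-1}(\Gamma_1(a))$ commute, and their product is $\Gamma(a)$. Represent them as functions on a measure space. On the non-null set where the product is positive, $a^{(j)}\to1$. Hence for some $m$,
\[
\alpha_W^m(\Gamma(p))=\prod_{j>m}1_{[1-\varepsilon,1]}(a^{(j)})\neq0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{criterion}
Let $W,W'\in\Erg_\infty$.
\begin{enumerate}
\item If both are loose, then $W\cong W'$ if and only if $W\,R\,W'$.
\item If both belong to $T_N$, then $W\cong W'$ if and only if there is a link $(g,u)$ from $W$ to $W'$ such that
\begin{equation}\label{near}
\varphi(u^*u),\ \varphi(uu^*)>1-\tfrac1N,\qquad
\|ge_i\|^2,\ \|g^*e_i\|^2>1-\tfrac1{N^2}\quad(i\leq N).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Necessity is clear in both cases, since a conjugacy is a link consisting of unitaries.

(1) Let $(g,u)$ be a nonzero link, and choose $p,p'$ for $W,W'$ by Lemma \ref{loose}. The link $(p'gp,\Gamma(p')u\Gamma(p))$ is nonzero by Lemma \ref{links}(1). Both $p'gp$ and its adjoint have infinite-dimensional kernel, so Lemma \ref{links}(2) applies.

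(2) Suppose that $\ker g$ contains a unit vector $\zeta$. Then $g^*g\leq1-\theta_\zeta$. Thus $|\langle\zeta,e_i\rangle|^2\leq1-\|ge_i\|^2<N^{-2}$ for $i\leq N$, and $\Gamma(1-\theta_\zeta)\geq u^*u$ by \eqref{dom}. So $\zeta$ satisfies \eqref{TN}, contrary to $W\in T_N$. Hence $\ker g=0$. In the same way $\ker g^*=0$, and Lemma \ref{links}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(b)]
We have seen that conjugacy is relatively $F_\sigma$ on $\Erg_n$ for finite $n$. Let $n=\infty$, and let $L$ be the set of loose elements. The functions in \eqref{near} are weakly lower semicontinuous, so by \eqref{fsigma} the relation $R_N$ described in Proposition \ref{criterion}(2) is $F_\sigma$. On $\Erg_\infty$, conjugacy is
\[
\bigl(R\cap(L\times L)\bigr)\cup\bigcup_N\bigl(R_N\cap(T_N\times T_N)\bigr).
\]
Countably many Borel sets can be made clopen in a finer Polish topology with the same Borel sets \cite[Section 13]{Kec}. Applying this to $\Erg_n$, $\Shift_n$, and for $n=\infty$ also to $L$ and the $T_N$, proves the upper bound.

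A $G_\delta$ equivalence relation on a Polish space is smooth \cite{HaKL}. As $\Shift_n$ is not smooth, by \cite[Theorem 1.1]{BJP} or by Section 4 below, neither $\Shift_n$ nor $\Erg_n$ is potentially $G_\delta$.
\end{proof}

\section{Construction of Shifts from Pure States}

Let $\UHF_2=\bigotimes_{m\geq1}M_2$, let $\sigma(a)=1\otimes a$, and put $\tau_g=\bigotimes\Ad g$ for $g\in U(2)$. Write $\omega\sim\omega'$ if two pure states have equivalent GNS representations. We need two known results.

\begin{enumerate}
\item[(P1)] Two pure states on an infinite tensor product of matrix algebras are equivalent if and only if the norm of their difference on the factors beyond the $k$th tends to $0$ as $k\to\infty$ \cite[Theorem 2.7]{Pow1}.
\item[(P2)] Let $\psi$ be a pure state on $\UHF_2$ with $\|\psi\circ\sigma^{m+1}-\psi\circ\sigma^m\|\to0$. Then there is a shift $W$ of index $2$ on the GNS space such that $W_m(a\otimes1)W_m^*=\pi_\psi(a)$ for all $m$ and all $a\in M_2^{\otimes m}$. The shifts of $\psi$ and $\psi'$ are conjugate if and only if $\psi\sim\psi'\circ\tau_g$ for some $g\in U(2)$ \cite[Lemmas 5.2 and 5.4]{BJP}.
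\end{enumerate}

In (P2), $\pi_\psi$ determines $\alpha_W$, and then determines $W$ up to a scalar. Realize $\pi_\psi$ on $H$ by the Gram--Schmidt process, and require the first nonzero matrix entry of $W$ to be positive. The map $\psi\mapsto W$ then has Borel graph, so it is Borel.

To meet the hypothesis of (P2), we write words on a background of zeros and average over their position. For each $i\geq1$, let $\mathcal W_i$ be a finite set of at least two words in the letters $0,1$. Each word is to be empty, or to begin and end with $1$. Let $\#w$ be the number of ones in $w$. Put
\[
L_i=\ell^2(\mathcal W_i),\qquad B=\bigotimes_i\mathcal B(L_i),
\]
and for $z\in\T$ let $\gamma_z=\bigotimes_i\Ad D_i(z)$, where $D_i(z)w=z^{\#w}w$.

\begin{proposition}\label{coding}
There is a Borel map $\omega\mapsto W^\omega$ from the pure states of $B$ to $\Shift_2$ such that
\[
W^\omega\cong W^{\omega'}\iff\omega\sim\omega'\circ\gamma_z\ \text{ for some }z\in\T .
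\]
\end{proposition}

\begin{proof}
Let $d_i$ be the greatest length of a word in $\mathcal W_i$, and put $r_i=4^id_i$ and $\ell_i=r_i+d_i$. Identify binary words of length $\ell_i$ with the standard basis of $(\C^2)^{\otimes\ell_i}$. Define $V_i,V_i':L_i\to(\C^2)^{\otimes\ell_i}$ by sending the empty word to $0^{\ell_i}$, and a nonempty word $w$ to
\[
V_iw=r_i^{-1/2}\sum_{p=1}^{r_i}0^p\,w\,0^{\ell_i-p-|w|},\qquad
V_i'w=r_i^{-1/2}\sum_{p=0}^{r_i-1}0^p\,w\,0^{\ell_i-p-|w|}.
\]
Different words $w$ involve disjoint sets of basis vectors. So $V_i$ and $V_i'$ are isometries, and $\|V_i-V_i'\|\leq(2/r_i)^{1/2}$.

Group the factors of $\UHF_2$ into consecutive blocks of lengths $\ell_i$. Let $\Phi,\Phi':\UHF_2\to B$ be the tensor products of the unital completely positive maps $a\mapsto V_i^*aV_i$ and $a\mapsto V_i'^*aV_i'$ respectively. Put $\tilde\omega=\omega\circ\Phi$.

\emph{The state $\tilde\omega$ is pure.} Write $V_{[k]}=V_1\otimes\dots\otimes V_k$. If $0\leq\psi\leq\tilde\omega$, then $\psi$ vanishes on each $1-V_{[k]}V_{[k]}^*$. The functionals $b\mapsto\psi(V_{[k]}bV_{[k]}^*)$ are therefore consistent, and they define a functional $\psi_0$ on $B$ with $0\leq\psi_0\leq\omega$ and $\psi=\psi_0\circ\Phi$. Since $\omega$ is pure, $\psi$ is a multiple of $\tilde\omega$.

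\emph{It satisfies the hypothesis of (P2).} Let $e_0,e_1$ be the basis of $\C^2$. We have $V_i\eta\otimes e_0=e_0\otimes V_i'\eta$, and every vector in the range of $V_{k+1}$ has first factor $e_0$. Hence $\Phi\circ\sigma=\Phi'$. On the blocks beyond the $k$th, $\Phi-\Phi'$ has norm at most $2\sum_{i>k}\|V_i-V_i'\|$, and this tends to $0$. So $\tilde\omega$ determines a shift $W^\omega$.

\emph{Conjugacy.} On any finite set of blocks, $\Phi$ maps the unit ball onto the unit ball of the corresponding factors of $B$. By (P1),
\begin{equation}\label{tail}
\tilde\omega\sim\tilde\omega'\iff\omega\sim\omega'.
\end{equation}
If $q$ is the projection onto $e_1$ at a single site of block $i$, then $\|\Phi(q)\|\leq d_i/r_i=4^{-i}$. So the restrictions of $\tilde\omega$ to single sites converge to the vector state of $e_0$. By (P1), a relation $\tilde\omega\sim\tilde\omega'\circ\tau_g$ therefore forces $ge_0\in\T e_0$. Up to a scalar, $g=\operatorname{diag}(1,z)$, and for such $g$ we have $\Phi\circ\tau_g=\gamma_z\circ\Phi$. Now use (P2) and \eqref{tail}.
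\end{proof}

\begin{proposition}\label{clock}
$\Erg_n\leq_B\Shift_{n+1}$ for $2\leq n\leq\infty$, where $\infty+1=\infty$.
\end{proposition}

\begin{proof}
Apply the preceding construction with $\mathcal W_i=\{\emptyset,1\}$ and with the product $\omega$ of the vector states of $(\emptyset+1)/\sqrt2$. We obtain a shift $\beta$ of index $2$ on a space $H_0$, with isometries $C_0,C_1$. For a word $w$, let $C_w$ be the corresponding product of these isometries. We need two properties:
\begin{enumerate}
\item[(i)] $\beta^m(C_0C_0^*)\to1$ strongly;
\item[(ii)] the span $G$ of the $C_wC_{w'}^*$ with $|w|=|w'|$ and $\#w=\#w'$ is irreducible.
\end{enumerate}
Property (i) holds on the cyclic vector by the estimate on $\Phi(q)$ above. It then holds on all vectors, because $\beta^m(C_0C_0^*)$ eventually commutes with any given local operator.

For (ii), let $y_i=V_i|1\rangle\langle\emptyset|V_i^*$, acting on block $i$. It raises the number of ones by one. The state $\tilde\omega$ is a product over the blocks and $\tilde\omega(y_i)=\frac12$. So the bounded sequence $Y_r=\frac2r\sum_{r<i\leq2r}y_i$ and its adjoint converge to $1$ on the cyclic vector, and hence strongly. A local matrix unit, multiplied by a suitable fixed power of $Y_r$ or $Y_r^*$, belongs to $G$. Thus the strong closure of $G$ contains the local algebras, which proves (ii).

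Given $W\in\Erg_n$, define $\widehat W$ over $(\C e_0\oplus K,\ H_0\otimes H)$ by
\[
\widehat S_{e_0}=C_0\otimes1,\qquad\widehat S_k=C_1\otimes S_k\quad(k\in K).
\]
For a word $w$ and a tuple $\mathbf k$ of $\#w$ vectors of $K$, put $\widehat S_{w,\mathbf k}=C_w\otimes S_{k_1}\cdots S_{k_{\#w}}$. If $|w|=|w'|$ and $\#w=\#w'$, summation over all tuples from an orthonormal basis of $K$ gives
\begin{equation}\label{sum}
\sum_{\mathbf k}\widehat S_{w,\mathbf k}\widehat S_{w',\mathbf k}^*=C_wC_{w'}^*\otimes1 .
\end{equation}
By (ii), an operator commuting with the local algebras of $\widehat W$ has the form $1\otimes X$. It commutes with $C_1C_0^*\otimes S_k$ and its adjoint, so $X$ is a scalar by ergodicity. Thus $\widehat W$ is a shift.

Clearly $W\cong W'$ implies $\widehat W\cong\widehat W'$. Conversely, let $(g,u)$ implement $\widehat W\cong\widehat W'$. By (i), the projections $\alpha^m_{\widehat W'}(\Gamma_1(\theta_{e_0}))$ tend strongly to $1$. By (i) for $\widehat W$, so do the projections $\alpha^m_{\widehat W'}(\Gamma_1(\theta_{ge_0}))$. The product of the two has norm $|\langle ge_0,e_0\rangle|$, so $g=\lambda\oplus h$ with $\lambda\in\T$. The left side of \eqref{sum} does not depend on the basis of $K$, so $u$ commutes with $G\otimes1$. Hence $u=1\otimes u_0$, and $u\widehat S_k=\widehat S'_{hk}u$ becomes $u_0S_k=S'_{hk}u_0$. Therefore $W\cong W'$.
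\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(a)]
Take $\mathcal W_i=\{11,101\}$ in Proposition \ref{coding}. Then $B=M_{2^\infty}$ and every $\gamma_z$ is the identity. Passing from an irreducible representation to a fixed vector state, we obtain $\Irr(M_{2^\infty})\leq_B\Shift_2$. By \cite{Lup}, $\Irr(D)\leq_B\Irr(M_{2^\infty})$. The other reductions are the inclusions $\Shift_n\subseteq\Erg_n$, Proposition \ref{clock} and Lemma \ref{enlarge}.
\end{proof}

\section{Shifts Which Representations Do Not Separate}

A measure on a compact abelian group is a \emph{Rajchman measure} if its Fourier transform vanishes at infinity. A finite measure absolutely continuous with respect to a Rajchman measure $\nu$ is again Rajchman, because trigonometric polynomials are dense in $L^1(\nu)$.

\begin{theorem}\label{rajchman}
Let $X$ be a compact metrizable abelian group with Haar measure $\mu$, and let $P$ be a dense Borel subgroup carrying a Rajchman probability measure $\nu$. Let $A$ be a separable $C^*$-algebra, and let $x\mapsto\pi_x\in\Rep(A)$ be a Borel map such that $\pi_{xs}$ is unitarily equivalent to $\pi_x$ for all $x\in X$ and $s\in P$. Then $\mu$-almost all the $\pi_x$ are unitarily equivalent to one another.
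\end{theorem}

\begin{proof}
After adjoining a unit, we may assume that $A$ and the $\pi_x$ are unital. Fix an injective density operator $\rho$ in each dimension, and put $\varphi_x=\operatorname{Tr}(\rho\,\pi_x(\cdot))$. The function $(x,y)\mapsto\|\varphi_x-\varphi_y\|$ is Borel, since $A$ is separable. Let
\[
\delta(t)=\int\|\varphi_x-\varphi_{xt}\|\,d\mu(x),\qquad
\bar\varphi=\int\varphi_x\,d\mu(x),\qquad M=\pi_{\bar\varphi}(A)''.
\]
Integrals of states are taken in the weak$^*$ sense. We regard $M_*$ as a separable norm-closed subspace of $A^*$.

\emph{Step 1: there are Rajchman probability measures $\lambda_m$ with $\hat\lambda_m\geq0$ and $\varepsilon_m:=\int\delta\,d\lambda_m\to0$.}

Choose increasing finite Borel partitions $\mathcal D_m$ which generate the Borel sets of $X$. For a cell $D$ of positive measure, let $\nu_D$ be $\nu$ conditioned on $D$. Choose $D\in\mathcal D_m$ with probability $\nu(D)$, then choose $s,s'$ independently with law $\nu_D$, and let $\lambda_m$ be the law of $s^{-1}s'$. Its transform $\sum_D\nu(D)|\hat\nu_D|^2$ is nonnegative and vanishes at infinity.

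For fixed $x$, the map $s\mapsto\varphi_{xs}$ sends $P$ into the separable Banach space $(\pi_x(A)'')_*$. Its distance to any fixed point is Borel, so it is Bochner integrable. By martingale convergence, $\mathbb E\|\varphi_{xs}-\varphi_{xs'}\|\to0$ as $m\to\infty$. Integrating over $x$, and using dominated convergence and the invariance of $\mu$, gives $\varepsilon_m\to0$.

\emph{Step 2: $\varphi_x\in M_*$ for almost every $x$.}

For a continuous probability density $f$ on $X$, put $\varphi_x^f=\int\varphi_{xy}f(y)\,d\mu(y)$. This state is dominated by $\|f\|_\infty\bar\varphi$, so it belongs to $M_*$, and it depends norm continuously on $x$. Let $F(x)$ be its representative in the positive cone of the standard form of $M$. The Powers--St\o rmer inequality, in the form of \cite[Lemma 2.10]{Haa}, gives
\[
\|F(x)-F(y)\|^2\leq\|\varphi_x^f-\varphi_y^f\|\leq2\|F(x)-F(y)\| .
\]
In particular $F$ is continuous, and by Plancherel's formula,
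\begin{equation}\label{planch}
\sum_{\chi\in\widehat X}|\chi(t)-1|^2\|\hat F(\chi)\|^2
=\int\|F(x)-F(xt)\|^2\,d\mu(x)\leq\delta(t).
\end{equation}
The set $\Lambda_m=\{\chi:\hat\lambda_m(\chi)>\frac12\}$ is finite, and $\int|\chi-1|^2\,d\lambda_m\geq1$ for $\chi\notin\Lambda_m$. Integrating \eqref{planch} against $\lambda_m$ gives $\sum_{\chi\notin\Lambda_m}\|\hat F(\chi)\|^2\leq\varepsilon_m$. Since $\sum_\chi\|\hat F(\chi)\|^2=1$, the equality in \eqref{planch} now yields
\begin{equation}\label{equi}
\int\|\varphi_x^f-\varphi_{xt}^f\|\,d\mu(x)\leq
2\Bigl(4\varepsilon_m+\max_{\chi\in\Lambda_m}|\chi(t)-1|^2\Bigr)^{1/2}
\end{equation}
for all $t$ and $m$. The right side does not depend on $f$.

Take densities $f_r$ whose supports shrink to the identity. For each $a\in A$, we have $\varphi_x^{f_r}(a)\to\varphi_x(a)$ in $L^1(\mu)$. After passing to a subsequence, $\varphi_x^{f_r}\to\varphi_x$ weak$^*$ for almost every $x$. By lower semicontinuity of the norm and Fatou's lemma, the right side of \eqref{equi} also bounds $\delta(t)$. Thus $\delta(t)\to0$ as $t\to1$, and
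\[
\int\|\varphi_x-\varphi_x^{f_r}\|\,d\mu(x)\leq\int\delta f_r\,d\mu\longrightarrow0 .
\]
As $M_*$ is norm closed, Step 2 follows.

\emph{Step 3: multiplicity.}

Let $X_0=\{x:\varphi_x\in M_*\}$. This is a conull Borel set. Since $\rho$ is injective, $x\in X_0$ exactly when $\pi_x$ extends to a normal representation of $M$. So $X_0$ is $P$-invariant. For $x\in X_0$ there is an isometry intertwining $\pi_x$ with the countable multiple $\pi_{\bar\varphi}\otimes1$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, we may choose it to depend $\mu$-measurably on $x$. Let $p_x\in N=(M\otimes1)'$ be its range projection. Then $\pi_x$ and $\pi_y$ are unitarily equivalent if and only if $p_x$ and $p_y$ are equivalent in $N$.

The algebra $N$ has separable predual. Let $z$ be the central projection of its semifinite part, and let $T$ be a faithful normal semifinite extended center-valued trace on $Nz$. By comparison theory \cite[Sections V.1--V.2]{Tak}, the equivalence class of a projection $p$ is completely described by its central support and by $T(pz)$. Both are Borel functions of $p$ with values in standard Borel spaces. Indeed, the central support is the supremum of the $upu^*$ over a countable strongly dense set of unitaries of $N$, and $T(pz)$ is the increasing limit of $T(pq_kp)$, where the projections $q_k\uparrow z$ have finite scalar trace.

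We have obtained a measurable complete invariant of $\pi_x$ on $X_0$, with values in a standard Borel space. It is $P$-invariant. A dense subgroup acts ergodically on $(X,\mu)$, so this invariant is almost everywhere constant.
\end{proof}

We now find a null subgroup to which the theorem applies and whose cosets can be realized by shifts. The construction is modelled on the quotients of the Hamming cube by codes in \cite{KN}, with the circle action in place of the code.

\begin{lemma}\label{group}
There are positive integers $n_i$ and numbers $0<p_i\leq\frac12$ such that
\[
P=\Bigl\{x\in\T^\N:\ \sum_ip_i|x_i-z^{n_i}|^2<\infty\text{ for some }z\in\T\Bigr\}
\]
is a dense $\sigma$-compact subgroup of Haar measure zero which carries a Rajchman probability measure.
\end{lemma}

\begin{proof}
For $j\geq1$, choose $k_j\geq2$ so large that $M_j=(2k_j+1)^{j^3}$ satisfies $7M_je^{-k_j/8}\leq2^{-j}$. Divide the index set into consecutive intervals $I_j$ of length $k_j$.

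There are fewer than $M_j$ nonzero vectors $a\in\Z^{I_j}$ with $\sum|a_i|\leq j^3$. Each of them is orthogonal to a uniformly random element of $\{1,\dots,M_j\}^{I_j}$ with probability at most $1/M_j$. We can therefore choose $b_i\in\{1,\dots,M_j\}$, $i\in I_j$, such that
\begin{equation}\label{norel}
\sum_{i\in I_j}a_ib_i\neq0\qquad\text{whenever } a\in\Z^{I_j},\quad 0<\sum_{i\in I_j}|a_i|\leq j^3 .
\end{equation}
Choose integers $N_j>j^3\sum_{l<j}N_lM_l$ recursively, and put $n_i=N_jb_i$ and $p_i=1/k_j$ for $i\in I_j$. The set $P$ is a $\sigma$-compact subgroup. It is dense because it contains every $x$ with $x_i=1$ for all large $i$.

Let $x\in P$, with witness $z$. For all large $j$ we have $k_j^{-1}\sum_{i\in I_j}|x_i-z^{n_i}|^2\leq\frac14$. If $y$ is a $7M_j$-th root of unity nearest to $z^{N_j}$, then $|z^{n_i}-y^{b_i}|\leq\pi/7<\frac12$ for $i\in I_j$. So $k_j^{-1}\sum_{i\in I_j}|x_i-y^{b_i}|^2\leq1$, that is,
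\[
\frac1{k_j}\sum_{i\in I_j}\operatorname{Re}(x_i\bar y^{\,b_i})\geq\frac12 .
\]
For fixed $y$, this event has Haar measure at most $e^{-k_j/8}$ by Hoeffding's inequality. The union over $y$ has measure at most $2^{-j}$. By the Borel--Cantelli lemma, $P$ is null.

Let $z$ be uniform on $\T$, and let $t_i$ be independent centered Gaussian variables, independent of $z$, with variance $j^{-2}$ for $i\in I_j$. Let $\nu$ be the law of $(z^{n_i}e^{\sqrt{-1}\,t_i})_i$. Since $\mathbb E\sum p_it_i^2=\sum j^{-2}<\infty$, we have $\nu(P)=1$. For a finitely supported integer sequence $a$, put $E(a)=\sum_jj^{-2}\sum_{i\in I_j}a_i^2$. Then
\[
\hat\nu(a)=\begin{cases}e^{-E(a)/2}&\text{if }\sum a_in_i=0,\\0&\text{otherwise.}\end{cases}
\]
Suppose that $E(a)\leq C$, and that the last interval $I_j$ on which $a$ is nonzero has $j\geq C$. On each $I_l$ with $l\leq j$ we have $\sum|a_i|\leq\sum a_i^2\leq Cj^2\leq j^3$. By \eqref{norel}, $I_j$ contributes at least $N_j$ in absolute value to $\sum a_in_i$. The earlier intervals together contribute less than $N_j$. Hence $\hat\nu(a)=0$.

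It follows that every $a$ with $\hat\nu(a)\geq e^{-C/2}$ is supported in $\bigcup_{j<C}I_j$ and has $E(a)\leq C$. There are only finitely many such $a$, so $\nu$ is Rajchman.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(b)]
With $n_i,p_i,P$ as in Lemma \ref{group}, let $\mathcal W_i=\{\emptyset,w_i\}$, where $w_i$ consists of $n_i$ ones. For $x\in\T^\N$, let $\omega_x$ be the pure product state on $B$ defined by the unit vectors
\[
\xi_i(x)=\sqrt{1-p_i}\,\emptyset+\sqrt{p_i}\,x_i\,w_i .
\]
Composition with $\gamma_z$ replaces $x_i$ by $x_iz^{-n_i}$. Moreover
\[
1-|\langle\xi_i(x),\xi_i(y)\rangle|^2=p_i(1-p_i)|x_i-y_i|^2 ,
\]
and $\omega_x\sim\omega_y$ if and only if these numbers are summable (see \cite[Example 5.5]{BJP}). By Proposition \ref{coding}, the shifts $\alpha_x$ of $\omega_x$ satisfy
\[
\alpha_x\cong\alpha_y\iff xy^{-1}\in P .
\]
Lemma \ref{enlarge} gives a Borel family with the same property in each $\Shift_n$. Its conjugacy classes are null because $P$ is null, and Theorem \ref{rajchman} supplies the remaining assertion.
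\end{proof}

\section{Conjugacy of Automorphisms}

Two automorphisms $\Ad U$ and $\Ad U'$ are conjugate if and only if $U'$ is unitarily equivalent to a scalar multiple of $U$. For multiplication by $e^{2\pi\sqrt{-1}\,t}$ on $L^2(\mu)$ and $L^2(\mu')$, where $\mu,\mu'$ are finite measures on $\mathbb R/\Z$, this means that some translate of $\mu$ is equivalent to $\mu'$. We encode the branches of a tree by such translations. The use of trees of cosets to obtain non-Borel orbit relations of abelian groups is known; see Solecki \cite{Sol}. Here the cosets are realized by measures on the circle.

Let $\mathcal T$ be the space of trees $T\subseteq\N^{<\N}$ which have nodes of every length. The members of $\mathcal T$ with an infinite branch form a complete analytic set. This is \cite[Theorem 27.1]{Kec}, after adjoining to each tree the well-founded tree of strictly decreasing sequences.

Consider the $\sigma$-compact group
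\[
D=\Bigl\{(d_i)_{i\geq1}:\ d_i\in\Z,\ \sup_i4^{-i}|d_i|<\infty\Bigr\}
\]
and the homomorphism $h:D\to\mathbb R/\Z$ given by $h(d)=\sum_id_i2^{-2i^2}$. Then
\begin{equation}\label{kernel}
h(d)=0\ \Longrightarrow\ d_i=0\text{ for all large }i .
\end{equation}
Indeed, the numbers $2^{2i^2}\sum_{j>i}d_j2^{-2j^2}$ are then integers. They are $O(4^{-i})$, so they vanish eventually.

Fix a map $s:\{1,2,\dots\}\to\N^{<\N}$ which takes every value infinitely often. For $k\geq0$, let $J_k$ be the set of $i$ for which $s(i)$ has length $k$ or $k+1$. Given a finitely supported function $c:\N^k\cup\N^{k+1}\to\Z$, let $m_{k,c}$ be the law of a sequence $d$ with independent coordinates such that
\[
d_i=c(s(i))\quad(i\in J_k),\qquad
\operatorname{Prob}(d_i=r)\ \propto\ \exp(-2^{-i}|r|)\quad(i\notin J_k,\ r\in\Z).
\]
By the Borel--Cantelli lemma, $m_{k,c}$ is carried by the $\sigma$-compact set
\[
D_{k,c}=\{d\in D:\ d_i=c(s(i))\text{ for all }i\in J_k\}.
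\]
For $i\notin J_k$, no value of $d_i$ has probability greater than $\frac12$, and translation by $1$ changes each probability by a factor between $\exp(-2^{-i})$ and $\exp(2^{-i})$.

For $T\in\mathcal T$ and $\epsilon\in\{0,1\}$, let $C_k^\epsilon(T)$ consist of those functions $c$ as above which are supported in $T$ and satisfy
\[
c(t)=\sum_{j\in\N}c(t^\frown j)\quad(t\in\N^k),\qquad\sum_{t\in\N^k}c(t)=\epsilon .
\]
Then $C_k^0(T)$ is a group. Since $T$ has a node of length $k+1$, the set $C_k^1(T)$ is a coset of this group. Fix positive summable weights $w_{k,c}$, independent of $T$, and define
\[
\mu_T^\epsilon=\sum_{k\geq0}\ \sum_{c\in C_k^\epsilon(T)}w_{k,c}\,h_*m_{k,c}.
\]
These measures are nonzero. They are nonatomic, because the $m_{k,c}$ are nonatomic and $h$ is countable-to-one by \eqref{kernel}.

\begin{lemma}\label{branch}
$T$ has an infinite branch if and only if some translate of $\mu_T^0$ is equivalent to $\mu_T^1$.
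\end{lemma}

\begin{proof}
Let $b$ be a branch. Put $\gamma_i=1$ if $s(i)$ is an initial segment of $b$, and $\gamma_i=0$ otherwise. Let $c_k\in C_k^1(T)$ be the indicator function of the initial segments of $b$ of lengths $k$ and $k+1$. Translation by $\gamma$ carries $m_{k,c}$ to a measure whose density with respect to $m_{k,c+c_k}$ lies between $e^{-1}$ and $e$. Since $C_k^0(T)+c_k=C_k^1(T)$, translation by $h(\gamma)$ carries $\mu_T^0$ to a measure equivalent to $\mu_T^1$.

Conversely, suppose that translation by $g\in\mathbb R/\Z$ does this. The measure $\mu_T^1$ is carried by
\[
Y=\bigcup_{l\geq0}\ \bigcup_{c\in C_l^1(T)}h(D_{l,c}).
\]
As $0\in C_k^0(T)$, we have $g+h(d)\in Y$ for $m_{k,0}$-almost every $d$, for each $k$. In particular $g=h(\gamma)$ for some $\gamma\in D$, which we fix.

Now fix $k$. By \eqref{kernel}, for $m_{k,0}$-almost every $d$ there are $l$ and $c\in C_l^1(T)$ such that
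\begin{equation}\label{event}
\gamma_i+d_i=c(s(i))\quad\text{for all but finitely many }i\in J_l .
\end{equation}
If $l\neq k$, then $J_l\setminus J_k$ is infinite, so \eqref{event} has probability zero for each $c$. There are only countably many pairs $(l,c)$. Hence there is $c_k\in C_k^1(T)$ with $\gamma_i=c_k(s(i))$ for all but finitely many $i\in J_k$.

Every node occurs infinitely often as $s(i)$. So $c_k$ and $c_{k+1}$ agree on $\N^{k+1}$, and the $c_k$ combine to one function $c$ supported in $T$. It satisfies $c(\emptyset)=1$ and $c(t)=\sum_jc(t^\frown j)$ for all $t$. Every node at which $c\neq0$ thus has an immediate successor at which $c\neq0$. Starting from the root, we obtain an infinite branch of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(a)]
Conjugacy is analytic, being the projection of the closed condition \eqref{link} with $g,u$ unitary. Let $U_T^\epsilon$ be multiplication by $e^{2\pi\sqrt{-1}\,t}$ on $L^2(\mu_T^\epsilon)$. Identify this space with $H$ by applying the Gram--Schmidt process to the characters. The Fourier coefficients of $\mu_T^\epsilon$ depend continuously on $T$, so $T\mapsto U_T^\epsilon$ is Borel. By Lemma \ref{branch}, $\Ad U_T^0\cong\Ad U_T^1$ if and only if $T$ has an infinite branch. This proves the case $n=1$, and Lemma \ref{enlarge} gives all the other cases.
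\end{proof}

\begin{remark}\label{open}
Theorem \ref{main1} determines the descriptive complexity in every case, but it does not determine the degrees under $\leq_B$. We do not know whether any of the reductions between $\Shift_2$ and $\Shift_\infty$ in Theorem \ref{main2}(a) is strict. Nor do we know whether $\End_\infty$ is universal among the orbit equivalence relations of the unitary group of $H$. By Theorem \ref{main1}, $\Erg_\infty$ and $\Shift_\infty$ are not.
\end{remark}

\end{document}
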